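\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\lra}{\longrightarrow}
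\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Good reduction of varieties with two hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $S$ be a finite set of places of $K$. Consider smooth projective varieties $X\subset\bP^N$ of bounded degree, together with a normal crossings divisor formed by two or more hypersurface sections of given, sufficiently large, degrees. We prove that, up to isomorphism, only finitely many such pairs have good reduction outside $S$. This is the Shafarevich conjecture for these pairs. Nothing is assumed about the Kodaira dimension, the Hodge numbers or the fundamental group of $X$.

Two sections determine a rational function. We show that its critical values determine the pair up to finite ambiguity, however degenerate the critical points may be. We then control the critical values by the Subspace Theorem, applied on covers of the parameter space.
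\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In 1983, Faltings \cite{Fa1} proved a conjecture of Shafarevich: over a number field $K$, only finitely many curves of a given genus $g\geq 2$ have good reduction outside a given finite set $S$ of places. The same finiteness is expected in any bounded family of canonically polarized varieties. More generally, it is expected for pairs $(X,D)$ in which $X$ is smooth, $D$ has simple normal crossings, and $K_X+D$ is ample. These statements are also called Shafarevich conjectures. They are what the Lang--Vojta conjecture predicts for the integral points of the corresponding moduli spaces.

In higher dimension, the known cases depend on special features of $X$. Some are reduced to Faltings' theorem by attaching an abelian variety to $X$. This is how one treats polarized K3 surfaces \cite{An} and complete intersections of Hodge level at most one \cite{JL}. The $p$-adic method of Lawrence and Venkatesh \cite{LV} shows that hypersurfaces of large dimension and degree with good reduction are not Zariski dense in their moduli space. It gives finiteness for hypersurfaces in abelian varieties of dimension at least four \cite{LS} and for certain very irregular varieties \cite{KM}, where the fundamental group of $X$ has many characters. For a general family with quasi-finite period map, the integral points are known to be sparse \cite{ELV, BM}.

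Here we prove the conjecture for pairs in which $X$ is arbitrary and $D$ consists of at least two hypersurface sections of large degree. Let $\fo_S$ be the ring of $S$-integers of $K$. Let $X\subset \bP^N_K$ be smooth and geometrically connected of dimension $n$, and let $\cX$ be its closure in $\bP^N_{\fo_S}$. Let $D_1,\dots,D_r$ be cut out on $X$ by forms of degrees $m_1,\dots,m_r$. We say that $(X,D_1,\dots,D_r)$ has \emph{good reduction outside $S$} if these forms $F_i$ can be chosen over $\fo_S$ in such a way that
\[ \cX\cap\{F_i=0 : i\in I\} \]
is smooth over $\fo_S$ of relative dimension $n-|I|$, for every subset $I$ of $\{1,\dots,r\}$. This includes $I=\emptyset$, and it means that the intersection is empty when $|I|>n$.

\begin{theorem}\label{main}
Given $N$ and $\delta$, there is an integer $m_0$ with the following property. Let $K$ be a number field, let $S$ be a finite set of places of $K$ containing the archimedean ones, let $r\geq 2$, and let $m_1,\dots,m_r\geq m_0$. Consider the tuples $(X,D_1,\dots,D_r)$ in which $X\subset\bP^N_K$ has dimension at least $2$ and degree at most $\delta$, and $D_i$ is cut out by a form of degree $m_i$. Those with good reduction outside $S$ fall into finitely many $K$-isomorphism classes.
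\end{theorem}

The variety $X$ is not fixed, and $m_0$ does not depend on $K$ or $S$. In particular, only finitely many of the varieties $X$ carry two such sections. When $n\leq 3$ one of the strata is a curve, and Faltings' theorem can be applied to it. When $n\geq4$ and $r=2$ no stratum is a curve. We do not prove the conjecture for $r\leq 1$, and our proof is not effective.

The geometric heart of the proof is a rigidity statement. If $D_1$ and $D_2$ are cut out by $F$ and $G$, of degrees $a$ and $b$, then $F^b/G^a$ is a unit on $X\setminus(D_1\cup D_2)$ with finitely many critical points. Theorem~\ref{rigid} says that $(X,D_1,D_2)$ cannot move while the critical values stay fixed. This is in the spirit of the theorem of Lyashko and Looijenga on simple singularities \cite{Lo}. The difficulty is that good reduction does not restrict the critical points, which may be singularities with moduli of their own.

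\bigskip

The paper is organized as follows. In Section~\ref{nota} we attach to a triple $(X,D_1,D_2)$ a pencil, its critical values, and a twisted cohomology group. Cyclic covers were used to obtain new monodromy representations in \cite{CT}, and twists by characters were used for the Shafarevich conjecture in \cite{LS}.

In Section~\ref{dege} we prove that integral points cannot come very close to a boundary divisor whose local monodromy has infinitely many conjugates. Such a divisor breaks into many components on a suitable cover. The device of passing to a cover with many components at infinity is that of Corvaja and Zannier's proof of Siegel's theorem \cite{CZ}; see \cite{Fa2, AM} for other uses in higher dimension. The count of sections is of the kind made in \cite{CZ2, RV}.

In Section~\ref{mono} we show that this applies wherever the critical values drift apart. Section~\ref{rigi} contains the rigidity theorem, and in Section~\ref{fini} we prove Theorem~\ref{main}. We close with an example concerning sections of degree one, and with some questions.

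\section{Notation}\label{nota}

The smooth connected subvarieties $X\subset\bP^N_\bC$ of degree at most $\delta$ form a bounded family. By Serre's theorems we may therefore fix integers $j$ and $m_0$, with $2\leq j<m_0$, such that for every such $X$:
\begin{enumerate}
\item[(P1)] the line bundle $M=K_X(j)$ is globally generated;
\item[(P2)] $H^1(X,T_X\otimes M)=0$;
\item[(P3)] $K_X^{-1}(2m_0-2j)$ is ample.
\end{enumerate}
This is the $m_0$ of Theorem~\ref{main}. Fix integers $b\geq a\geq m_0$, and fix the Hilbert polynomial of one such $X$, of dimension $n\geq2$.

Let $\cH$ be the quasi-projective scheme over $\bZ[1/ab]$ that parametrizes triples $(X,F,G)$ of the following kind. The variety $X\subset\bP^N$ is smooth and geometrically connected, with the given Hilbert polynomial. The forms $F$ and $G$ have degrees $a$ and $b$, and they cut out smooth divisors $D_1$ and $D_2$ on $X$ that meet transversally. We put $D=D_1+D_2$. By a \emph{family} we mean a morphism $Z\lra\cH$, where $Z$ is a smooth, geometrically connected, quasi-projective variety over a subfield of $\bC$.

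The logarithmic Akizuki--Nakano theorem \cite[Corollary 6.4]{EV} states that $H^q(X,\Omega_X^p(\log D)\otimes L^{-1})=0$ for $L$ ample and $p+q<n$. We have
\[ T_X(-\log D)\otimes M^{2}\cong\Omega_X^{n-1}(\log D)\otimes K_X(2j-a-b), \]
so (P3) gives
\begin{equation}\label{van}
H^0(X,T_X(-\log D)\otimes M^{2})=0.
\end{equation}
By (P1), also $H^0(X,T_X(-\log D))=0$. As $K_X+D$ is ample, it follows that $\Aut(X,D_1,D_2)$ is finite.

Write $y$ for the coordinates on $\bP^N$, and define $Y\subset\bP^{N+2}$ by
\[ y\in X,\qquad x_1^a=F(y),\qquad x_2^b=G(y). \]
Then $Y$ is smooth and connected, and the projection $\pi:Y\lra X$ is the quotient by $\mu_a\times\mu_b$. The canonical bundle $K_Y=\pi^*K_X(a+b-2)$ is ample and globally generated. The hyperplane sections $R_i=\{x_i=0\}$ are smooth and meet transversally.

Let $f=x_1/x_2$, and let $Y_c=Y\cap\{x_1=cx_2\}$. On the blow-up $\tilde Y$ of $Y$ along $R_1\cap R_2$, the function $f$ is a morphism to $\bP^1$ with fibers $Y_c$. The fibers over $0$ and $\infty$ are smooth, and every $Y_c$ is smooth along $R_1\cap R_2$. Hence the critical locus of $f$ is a complete subscheme of the affine variety $Y\setminus(R_1\cup R_2)$, and so it is finite.

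In a family, the critical scheme is finite over $Z$. It is also flat, since it is locally cut out by $n$ equations. Let $\ell$ be its degree; we will see in Lemma~\ref{connected} that $\ell>0$. Let $\sigma_1,\dots,\sigma_\ell$ be the elementary symmetric functions of the critical values, counted with multiplicity. They are regular on $Z$, and $\sigma_\ell$ is a unit. We define
\[ \Phi=\bigl(\sigma_k^\ell/\sigma_\ell^k\bigr)_{1\leq k\leq\ell}:Z\lra\bA^\ell. \]
This map records the critical values up to a common factor, with finite ambiguity.

Finally, fix $s\in\bC$ such that both $s$ and $q=e^{-2\pi i s}$ are transcendental. Let $\bL$ be the local system on $\bG_m$ of horizontal sections of $d+s\,dt/t$. Its monodromy is $q$. Put $Y^\circ=f^{-1}(\bG_m)\subset\tilde Y$. In a family, the $Y^\circ$ are the fibers of the complement of a relatively smooth divisor in a smooth proper morphism. The groups $H^n(Y^\circ,f^*\bL)$ therefore form a local system $\bH$ on all of $Z(\bC)$. We write
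\[ \rho:\pi_1(Z(\bC),z)\lra\PGL(\bH_z) \]
for its projective monodromy.

Weil functions $\lambda_{E,v}$ and heights $h_E$ are normalized so that heights do not depend on the ground field. We put $m_S(P,E)=\sum_{v\in S}\lambda_{E,v}(P)$.

\section{Degeneracy}\label{dege}

We use the Subspace Theorem in the following form (see \cite[Chapter 7]{BG}). Let $L$ be very ample on a projective variety $V$ over a number field $K$, and let $\nu=h^0(V,L)$. For each $v\in S$, choose a basis $s_{v,1},\dots,s_{v,\nu}$ of $H^0(V,L)$. Then
\begin{equation}\label{subspace}
\sum_{v\in S}\sum_{i=1}^{\nu}\lambda_{\operatorname{div}(s_{v,i}),v}(P)\leq(\nu+1)h_L(P)+O(1)
\end{equation}
for all $P\in V(K)$ outside a proper closed subset.

\begin{theorem}\label{approx}
Let $W$ be a smooth, projective, geometrically connected variety of dimension $d\geq1$ over $K$, with a very ample divisor $H$. Let $W^\circ$ be the complement of a simple normal crossings divisor, and let $E$ be a geometrically irreducible component of that divisor. Let $\Gamma$ be a quotient of $\pi_1(W^\circ(\bC))$ that is a linear group, and let $\Sigma\subset W^\circ(K)$. Suppose that:
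\begin{enumerate}
\item a small loop around $E$ has infinitely many conjugates in $\Gamma$;
\item for each finite quotient of $\Gamma$, all points of $\Sigma$ lift to the corresponding cover of $W^\circ$ over a single number field.
\end{enumerate}
Then for every $\epsilon>0$ we have
\[ m_S(P,E)\leq\epsilon h_H(P)+O(1) \]
for all $P\in\Sigma$ outside a proper closed subset of $W$.
\end{theorem}

\begin{proof}
Fix an integer $T\geq4/\epsilon$. Take a finite quotient of $\Gamma$, of order $g$, and let $p:W'\lra W$ be the normalization of $W$ in the corresponding cover. Locally, $W'$ is a quotient of a Kummer cover. It is therefore Cohen--Macaulay, so that $p_*\cO_{W'}$ is locally free, and the components of $p^{-1}(E)$ are disjoint. Thus
\[ p^*E=E_1+\dots+E_t, \]
where the $E_i$ are disjoint effective Cartier divisors with irreducible supports, permuted transitively by the covering group.

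The stabilizer of $E_1$ centralizes its inertia group. Hence $t$ is at least the number of conjugates of the loop around $E$ in our finite quotient. A finitely generated linear group is residually finite, so by (1) we can make $t$ as large as we wish.

We claim that if $t$ is large enough, then for all large $k$ and all $i$,
\begin{equation}\label{half}
h^0(W',kp^*H-TkE_i)\geq\tfrac12\,h^0(W',kp^*H).
\end{equation}
By symmetry and disjointness, the number of conditions imposed by vanishing on $TkE_i$ is at most
\[ h^0(TkE_i,kp^*H)=\frac1t\,h^0\bigl(TkE,\,p_*\cO_{W'}\otimes\cO(kH)\bigr). \]
For some $c\geq 0$, depending on the cover, there is a map $p_*\cO_{W'}\lra\cO(cH)^{\oplus g}$ that is an isomorphism at the generic point of $E$. It remains injective on $TkE$, which has no embedded points. Choose $c'\geq0$ with $c'H+E$ very ample. The number of conditions is then at most
\begin{align*}
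\frac gt\sum_{i<Tk}h^0\bigl(E,(k+c)H-iE\bigr)
&\leq\frac gt\sum_{i<Tk}h^0\bigl(E,(k+c+c'i)H\bigr)\\
&\leq\frac gt\,C\,Tk\,(k+c+c'Tk)^{d-1},
\end{align*}
where $C$ and $c'$ depend only on $W$, $H$ and $E$. On the other hand, $h^0(W',kp^*H)$ is asymptotic to $gH^dk^d/d!$. This proves the claim.

Fix such a cover and such a $k$, with $L=kp^*H$ very ample, and let $\nu=h^0(W',L)$. Enlarge $K$, replacing $S$ by the set of places above it, so that $W'$ and the $E_i$ are defined over $K$ and each $P\in\Sigma$ lifts to some $P'\in W'(K)$. Since the $E_i$ are disjoint, for each $v\in S$ there is an index $i(v)$ with
\[ \lambda_{E_{i(v)},v}(P')\geq\lambda_{E,v}(P)-O(1). \]
There are finitely many functions $v\mapsto i(v)$, so we may treat them one at a time. By \eqref{half}, we can choose the basis at $v$ so that at least half of its members vanish on $TkE_{i(v)}$. Then \eqref{subspace} gives
\[ \frac{\nu}{2}\,Tk\,m_S(P,E)\leq(\nu+1)k\,h_H(P)+O(1) \]
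outside a proper closed subset. Hence $m_S(P,E)\leq(4/T)h_H(P)+O(1)$ there.
\end{proof}

\section{Monodromy at infinity}\label{mono}

The aim of this section is to verify hypothesis (1) of Theorem~\ref{approx} at the poles of $\Phi$.

\begin{theorem}\label{noncentral}
Let $C\lra\cH$ be a family over a curve, defined over $\Qb$. Let $p$ be a point of the smooth completion of $C$ at which some coordinate of $\Phi$ has a pole, and let $\gamma$ be a small loop around $p$. Then $\rho(\gamma)$ has infinitely many conjugates in $\rho(\pi_1(C(\bC)))$.
\end{theorem}

We begin with a lemma on a single pencil. It is a global form of the connectedness of Dynkin diagrams \cite{Ga}. Let $\Delta$ be the set of critical values of $f$, and let $\bV$ be the local system on $\bG_m\setminus\Delta$ with fibers $H^{n-1}(Y_c,\bC)$.

\begin{lemma}\label{connected}
The set $\Delta$ is nonempty. Suppose that $\Delta=\Delta_1\sqcup\Delta_2$ and $\bV=\bV_1\oplus\bV_2$, where $\bV_1$ is unramified at $\Delta_2$ and $\bV_2$ is unramified at $\Delta_1$. Then $\Delta_1$ or $\Delta_2$ is empty.
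\end{lemma}

\begin{proof}
Fix a smooth fiber $Y_c$, and let $V=H^{n-1}(Y_c,\bC)$ with its intersection form. Choose disjoint paths from $c$ to the critical values. Perturb our pencil slightly to a Lefschetz pencil of hyperplane sections that contains $Y_c$. Each $c_i\in\Delta$ splits into a nonempty cluster of critical values. The vanishing cycles of this cluster span the image $\Lambda_i\subset V$ of the middle homology of the Milnor fibers over $c_i$.

We use three facts from Lefschetz theory \cite[Chapters 2 and 3]{Vo}. The vanishing cycles span the kernel $V_{\rm van}$ of the Gysin map to $H^{n+1}(Y,\bC)$. They are conjugate up to sign under the group generated by their Picard--Lefschetz transformations. The intersection form is nondegenerate on $V_{\rm van}$.

Since $K_Y(1)$ is globally generated, some $n$-form with a simple pole along $Y_c$ has nonzero residue. Thus $V_{\rm van}\neq0$, and $\Delta$ is nonempty.

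Let $T_i$ be the monodromy of $\bV$ around $c_i$. By the local invariant cycle theorem, the $T_i$-invariant classes are those that come from the singular fiber. These are the classes that restrict to zero on the Milnor fibers. So $\ker(T_i-1)=\Lambda_i^\perp$, and since $T_i$ is an isometry, $(T_i-1)V=\Lambda_i$. For $c_i\in\Delta_1$ and $c_k\in\Delta_2$ we obtain
\[ \Lambda_i=(T_i-1)V\subset(\bV_1)_c\subset\ker(T_k-1)=\Lambda_k^\perp. \]
Hence the spaces $\sum_{c_i\in\Delta_1}\Lambda_i$ and $\sum_{c_k\in\Delta_2}\Lambda_k$ are orthogonal, and each is stable under all the Picard--Lefschetz transformations. If both $\Delta_1$ and $\Delta_2$ were nonempty, each space would contain every vanishing cycle. Then $V_{\rm van}$ would be totally isotropic, which is impossible.
\end{proof}

Now consider a family over an affine curve $C$ as in Theorem~\ref{noncentral}. Suppose that the distinct critical values are units $c_i$ on $C$, with disjoint graphs. Let $v_i$ be the order of $c_i$ at $p$. The $\bV$ fit together into a local system, again written $\bV$, on the complement of the graphs in $C\times\bG_m$. It is semisimple, by Deligne's theorem.

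For a direct summand $\bW$ of $\bV$, let $\overline\bW$ be its underived direct image on $C\times\bG_m$. Let $\bH(\bW)$ be the local system on $C$ with fibers
\[ H^1(\bG_m,\overline\bW_z\otimes\bL). \]
On each fiber, the map $R^{n-1}f_*\bC\lra\overline\bV_z$ is surjective by the local invariant cycle theorem, and its kernel has finite support. The Leray spectral sequence over the affine curve $\bG_m$ has only two nonzero columns. So, after shrinking $C$, we find that $\bH(\bW)$ is a local subsystem of $\bH$.

\begin{lemma}\label{eigen}
Every eigenvalue of $\gamma$ on $\bH(\bW)$ is $q^v$ times a root of unity, for some $v\in\bZ$. The integers $v$ that occur are exactly the orders $v_i$ of those $c_i$ along which $\bW$ is ramified.
\end{lemma}

\begin{proof}
Let $z$ be a local parameter at $p$. For each $v$ among the $v_i$, let
\[ A_v=\{t: R^{-1}\leq|tz^{-v}|\leq R\}. \]
If $R$ is large and $|z|$ is then small, these annuli are disjoint, and $c_i(z)$ lies in the interior of $A_{v_i}$. The monodromy of $\bV$ is integral and $q$ is transcendental. Hence $\overline\bW_z\otimes\bL$ has no cohomology on the boundary circles or on the complementary annuli. By Mayer--Vietoris,
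\[ \bH(\bW)_z=\bigoplus_v H^1(A_v,\overline\bW_z\otimes\bL), \]
and $\gamma$ preserves each summand.

On $A_v$ the groups $H^0$ and $H^2$ vanish. Computing Euler characteristics, we see that the dimension of the $v$-th summand is the sum, over the $c_i$ with $v_i=v$, of the codimension of the local invariants of $\bW$ at $c_i$. It is nonzero exactly when $\bW$ is ramified along one of these $c_i$.

In the coordinate $t'=tz^{-v}$, the annulus $A_v$ does not depend on $z$, and $\bL(t)=\bL(t')\otimes\bL(z)^{\otimes v}$. Let $\Psi$ be the complex of nearby cycles of $\overline\bW$ along $z=0$, taken in the coordinates $(z,t')$. By proper base change, $q^{-v}\gamma$ acts on the $v$-th summand as the monodromy of $\Psi$ acts on $H^1(A_v,\Psi\otimes\bL)$. The monodromy of $\Psi$ is quasi-unipotent, by the monodromy theorem for sheaves of geometric origin (see \cite{Ka}). The lemma follows.
\end{proof}

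The next lemma uses the difference equation satisfied by a Mellin transform, as in \cite{LoS}. We refer to \cite{HTT} for the Riemann--Hilbert correspondence.

\begin{lemma}\label{mellin}
Suppose that $\gamma$ commutes with the monodromy group of $\bH$. Then $\bV$ is a direct sum of local systems, each of which is ramified only along critical values of one order.
\end{lemma}

\begin{proof}
The Gauss--Manin connection attached to $\bV$ is defined over $\Qb$. It is semisimple, and its algebra of endomorphisms commutes with extension of scalars. It is therefore a direct sum of connections over $\Qb$ that remain irreducible over $\bC$. Let $\bW$ be the local system of one of them.

Let $\cM$ be the module of global sections of the minimal extension of this connection to the affine variety $C\times\bG_m$. It is a simple module over $\cD_C\langle t,t^{-1},\vartheta\rangle$, where $\cD_C$ is the ring of differential operators on $C$ over $\Qb$ and $\vartheta=t\partial_t$. It is regular holonomic, and its de Rham complex is $\overline\bW$ up to shift. Put
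\[ \cE=\coker\bigl(\vartheta+s:\cM\otimes_{\Qb}\Qb(s)\lra\cM\otimes_{\Qb}\Qb(s)\bigr). \]
The Riemann--Hilbert correspondence commutes with direct images. So $\cE_\bC=\cE\otimes_{\Qb(s)}\bC$ is the regular connection on $C$ with local system $\bH(\bW)$.

Since $(\vartheta+s)t=t(\vartheta+s+1)$, the rule
\[ \tau(m\otimes r(s))=tm\otimes r(s+1) \]
defines a semilinear automorphism $\tau$ of $\cE$ that commutes with $\cD_C$. We claim that $\cE$ has no proper nonzero $\Qb(s)$-subspace stable under $\cD_C$ and $\tau^{\pm1}$. Indeed, $s$ acts as $-\vartheta$ on the image of $\cM$. Thus every element of $\cE$ has a multiple, by a nonzero polynomial in $s$, that lies in this image. The preimage in $\cM$ of a nonzero stable subspace is then a nonzero submodule, hence all of $\cM$. This proves the claim.

By hypothesis, the generalized eigenspaces of $\gamma$ on $\bH(\bW)$ are local subsystems. Grouping them by means of Lemma~\ref{eigen}, we get
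\[ \cE_\bC=\bigoplus_v\cE_v, \]
where $\cE_v$ is the largest subconnection all of whose exponents at $p$ lie in $vs+\bQ$.

Exponents are defined algebraically, as eigenvalues of a residue. Hence $\cE_v$ is stable under $\Aut(\bC/\Qb(s))$, and it descends to a subspace of $\cE$. Next, extend $s\mapsto s+1$ to an automorphism of $\bC$ over $\Qb$, and extend $\tau$ to $\cE_\bC$ accordingly. This automorphism preserves the set $vs+\bQ$, so $\tau(\cE_v)=\cE_v$. By the claim, at most one $\cE_v$ is nonzero. By Lemma~\ref{eigen}, all the $c_i$ along which $\bW$ is ramified have the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncentral}]
Suppose that $\rho(\gamma)$ has finitely many conjugates. After replacing $C$ by a finite cover, we may assume that $\rho(\gamma)$ is central. This property persists on further finite covers and on open subsets of $C$.

The commutators of $\gamma$ on $\bH$ are now scalars of determinant one. After a further cover, with ramification index at $p$ divisible by the rank of $\bH$, the loop $\gamma$ commutes with the monodromy group of $\bH$ itself. We may also assume that $C$ is as in the paragraphs before Lemma~\ref{eigen}.

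If all the $v_i$ were equal, then $\Phi$ would be regular at $p$. So we can divide the critical values into two nonempty sets: those of minimal order, and the others. Lemma~\ref{mellin} then gives a decomposition of $\bV$ that contradicts Lemma~\ref{connected}.
\end{proof}

\section{Rigidity}\label{rigi}

In this section we work over $\bC$.

\begin{theorem}\label{rigid}
Let $Z\lra\cH$ be a family on which $\Phi$ is constant. Then for every $z\in Z$, the Kodaira--Spencer map $T_zZ\lra H^1(X_z,T_{X_z}(-\log D_z))$ is zero.
\end{theorem}

Pass to a finite \'etale cover of $Z$ on which $\sigma_\ell=\lambda^\ell$ for a unit $\lambda$, and replace $G$ by $\lambda^bG$. This divides $f$ by $\lambda$ and makes all the $\sigma_k$ constant. It does not change the family of triples. It twists $\bH$ by a local system of rank one, so it does not change $\rho$ either. We may therefore assume that the set $\Delta$ of critical values does not depend on $z$.

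Put $U=\bG_m\setminus\Delta$. The $Y_c$ then form a smooth projective family over the \emph{product} $Z\times U$. Fix a point $z\in Z$, which we drop from the notation, and a tangent vector $\partial$ at $z$. We write $\theta_\partial$ and $\theta_c$ for the Higgs fields of a variation of Hodge structure in the directions $\partial$ and $\partial/\partial c$. For a smooth projective family, they are the cup products with the Kodaira--Spencer classes.

The idea is to compare the two directions. For $\phi\in H^0(X,M)$, let
\[ \omega(\phi)=\phi\,x_1^{a-j}x_2^{b-2}\in H^0(Y,K_Y). \]
For any $\omega\in H^0(Y,K_Y)$ and any $c\in U$, let
\[ \omega_c=\Res_{Y_c}\frac{\omega}{f-c}\in H^0(Y_c,K_{Y_c}). \]

\begin{lemma}\label{identity}
For every $\phi\in H^0(X,M)$ and every $c\in U$, we have
\[ \theta_\partial(\omega(\phi)_c)\in\theta_c\bigl(H^0(Y_c,K_{Y_c})\bigr). \]
\end{lemma}

\begin{proof}
Write $x=x_2$ and $e=a+b-j-1$. Since $j<a\leq b$, we have $e\geq b\geq a$. By adjunction $K_{Y_c}\cong M(e)|_{Y_c}$, and $\omega(\phi)_c$ is a constant multiple of $\phi x^e$.

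We work on punctured affine cones. Let $\cA$ be the sheaf on $X$ of $\bG_m$-invariant vector fields on the cone over $X$. It is an extension of $T_X$ by $\cO_X$, so $H^1(X,\cA\otimes M)=0$ by (P2) and Kodaira vanishing. Hence $\phi\,\partial$ lifts to a global $M$-valued invariant vector field $\Xi$ on the total space of the family of cones, defined along the cone over $X$. The forms $F$ and $G$ are functions on this total space. Put
\[ Q_1=\Xi(F)\in H^0(X,M(a)),\qquad Q_2=\Xi(G)\in H^0(X,M(b)). \]

The family of cones over the $Y_c$ is obtained by adjoining the variables $x$ and $c$ and imposing the equations
\begin{equation}\label{fiber}
F-c^ax^a=0,\qquad G-x^b=0.
\end{equation}
Extend $\Xi$ by $\Xi(x)=\Xi(c)=0$. Define two sections of $M(e)$ on $Y_c$ by
\[ u=\frac{Q_2x^{e-b}}{b},\qquad w=\frac{Q_1x^{e-a}-ac^au}{ac^{a-1}}. \]
Then the $M(e)$-valued invariant vector field
\[ x^e\,\Xi+u\,x\frac{\partial}{\partial x}+w\,\frac{\partial}{\partial c} \]
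annihilates both equations \eqref{fiber}. It is therefore a global lift, along $Y_c$, of $\phi x^e\,\partial+w\,\partial/\partial c$. The obstruction to such a lift is
\[ \theta_\partial(\phi x^e)+\theta_c(w)\in H^1(Y_c,T_{Y_c}\otimes K_{Y_c}), \]
so this class is zero.
\end{proof}

We now use the product structure of the base, following Viehweg and Zuo \cite[Section 3]{VZ}. We need the following theorem of Deligne \cite[Proposition 1.13]{De}, valid on a smooth quasi-projective variety. The irreducible summands of the local system of a polarized complex variation of Hodge structure carry such variations themselves, uniquely up to a shift of the bigrading and a scaling of the polarization. The given variation is an orthogonal direct sum of shifts of these.

Apply this to the variation $\bV$ on $Z\times U$ with fibers $H^{n-1}(Y_c,\bC)$. An irreducible local system on a product is an exterior tensor product. Restricting to slices, we see that both factors carry polarized variations. By uniqueness, we get an orthogonal decomposition of polarized variations
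\[ \bV=\bigoplus_i\bV_i'\boxtimes\bV_i'', \]
with $\bV_i'$ on $Z$ and $\bV''_i$ on $U$.

Let $I$ be the set of indices whose summand has a nonzero part of type $(n-1,0)$. For $i\in I$, let $A_i^0$ be the first nonzero Hodge bundle of $\bV_i'$, and let $A_i^1$ be the next one, which may be zero. Define $B_i^0$ and $B_i^1$ in the same way for $\bV_i''$. Then
\[ \bV^{n-1,0}=\bigoplus_{i\in I}A_i^0\boxtimes B_i^0. \]
On this bundle, $\theta_\partial$ takes values in $\bigoplus A_i^1\boxtimes B_i^0$, while $\theta_c$ takes values in $\bigoplus A_i^0\boxtimes B_i^1$. These two subbundles meet in zero. Lemma~\ref{identity} therefore yields
\begin{equation}\label{fibervan}
\theta_\partial(\omega(\phi)_c)=0\quad\text{for all $\phi\in H^0(X,M)$ and all $c\in U$.}
\end{equation}

\begin{lemma}\label{integrate}
Let $\omega\in H^0(Y,K_Y)$. If $\theta_\partial(\omega_c)=0$ for all $c\in U$, then $\theta_\partial(\omega)=0$ in $H^1(Y,\Omega_Y^{n-1})$.
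\end{lemma}

\begin{proof}
Let $\cB_i$ be the space of holomorphic sections of $B_i^0$ over $U$ that are square integrable, for the Hodge metric and Lebesgue measure in $c$. This space does not depend on $z$. By Fubini's theorem, $\omega\mapsto(\omega_c)_{c\in U}$ is, up to a constant, an isometric embedding
\[ H^0(Y,K_Y)\lra\bigoplus_{i\in I}A^0_{i,z}\otimes\cB_i. \]
It is surjective, because a square integrable holomorphic $n$-form on a Zariski open subset of $Y$ extends to $Y$. In particular the $\cB_i$ have finite dimension. The map depends holomorphically on $z$, as one sees by evaluating at finitely many $c$. We thus have an isomorphism of Hermitian holomorphic vector bundles on $Z$.

By Griffiths' formula, the curvature $\Theta$ of the first nonzero Hodge bundle of a polarized variation satisfies
\[ \langle\Theta(\partial,\bar\partial)\eta,\eta\rangle=\|\theta_\partial\eta\|^2. \]
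Apply this on both sides. We find that $\theta_\partial(\omega)=0$ if and only if $\theta_\partial\otimes1$ kills the image of $\omega$. The latter condition is our hypothesis.
\end{proof}

The last step is a Koszul argument like those used for the infinitesimal Torelli theorem in \cite{Gr}.

\begin{proof}[Proof of Theorem~\ref{rigid}]
Write $\cF=T_X(-\log D)$, and let $\kappa\in H^1(X,\cF)$ be the Kodaira--Spencer class of $\partial$. Vector fields tangent to $D$ lift uniquely to $Y$, so the Kodaira--Spencer class of $Y$ is the image of $\pi^*\kappa$ in $H^1(Y,T_Y)$. Consider the map
\[ \iota:\cF\otimes M\lra\pi_*(T_Y\otimes K_Y),\qquad\xi\otimes\phi\longmapsto\pi^*\xi\otimes\phi\,x_1^{a-j}x_2^{b-2}. \]
By \eqref{fibervan} and Lemma~\ref{integrate}, we have $\iota(\kappa\phi)=\theta_\partial(\omega(\phi))=0$ for every $\phi\in H^0(X,M)$.

We claim that $\iota$ is an isomorphism onto an eigensheaf of $\mu_a\times\mu_b$. Near a point of $R_1\cap R_2$, take coordinates $x_1,x_2,w_3,\dots,w_n$ on $Y$, with the $w_k$ invariant. Suppose that $0\leq e_1\leq a-2$ and $0\leq e_2\leq b-2$. The vector fields with the same character as $x_1^{e_1}x_2^{e_2}$ are freely generated over $\cO_X$ by the products of this monomial with
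\[ x_1\frac{\partial}{\partial x_1},\quad x_2\frac{\partial}{\partial x_2},\quad\frac{\partial}{\partial w_3},\ \dots,\ \frac{\partial}{\partial w_n}. \]
The same computation, with fewer ramified coordinates, applies at the other points. As $j\geq2$, the claim follows.

Thus $\kappa\phi=0$ in $H^1(X,\cF\otimes M)$ for all $\phi$. By (P1), a basis $\phi_1,\dots,\phi_k$ of $H^0(X,M)$ gives an exact sequence of vector bundles
\[ 0\lra\cO_X\lra M^{\oplus k}\lra\mathcal Q\lra0, \]
and the Koszul complex embeds $\mathcal Q$ in a direct sum of copies of $M^2$. By \eqref{van} we have $H^0(X,\cF\otimes\mathcal Q)=0$. So $H^1(X,\cF)$ injects into $H^1(X,\cF\otimes M)^{\oplus k}$, and $\kappa=0$.
\end{proof}

\begin{cor}\label{isotrivial}
Let $Z\lra\cH$ be a family on which $\Phi$ is constant. Then $\rho$ has finite image. Moreover, for $z$ in a dense open subset of $Z$, the varieties $Y_z$ are all $\mu_a\times\mu_b$-equivariantly isomorphic.
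\end{cor}

\begin{proof}
As before, we may assume that $\Delta$ is constant. By Theorem~\ref{rigid} and generic base change, there is a dense affine open subset $Z_1\subset Z$ over which vector fields lift to logarithmic vector fields on the family of pairs $(X,D)$. The lifts are unique, since $H^0(X,\cF)=0$. Hence they define an integrable connection, which lifts to the family of the $Y_z$.

Parallel transport gives equivariant isomorphisms between the $Y_z$, and these are algebraic by Chow's theorem. They preserve $R_1$ and $R_2$, so they multiply $f$ by constants. These constants vary continuously and preserve the nonempty finite set $\Delta$. They are therefore equal to $1$.

It follows that $\pi_1(Z_1)$ acts on $\bH_z$ through automorphisms of $Y_z$ that preserve $f$. There are finitely many of these, as $K_Y$ is ample. Finally, $\pi_1(Z_1)$ surjects onto $\pi_1(Z)$.
\end{proof}

In particular, every family of such triples over a complete curve is isotrivial.

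\section{Finiteness}\label{fini}

We call a set of $K$-points of a variety \emph{integral} if, for some finite $S$, its elements all extend to $\fo_S$-points of one model of finite type.

\begin{proposition}\label{constant}
Let $Z\lra\cH$ be a family over a number field $K$. If $Z$ has a Zariski dense integral set $\Sigma$, then $\Phi$ is constant on $Z$.
\end{proposition}

\begin{proof}
We enlarge $K$ and $S$ freely. By the Chevalley--Weil theorem, an integral set lifts to an integral set on any finite \'etale cover, over a single number field. By Selberg's lemma, we may therefore assume that $\Gamma=\rho(\pi_1(Z(\bC)))$ is torsion free.

Suppose that $\Phi$ is not constant. Let $W_0$ be the normalization of the closure of $\Phi(Z)$ in the function field of $Z$. It has positive dimension, it is finite over $\bA^\ell$, and $Z\lra W_0$ has geometrically irreducible generic fiber. Choose a dense smooth open subset $W^\circ\subset W_0$, with preimage $Z^\circ$, such that $Z^\circ\lra W^\circ$ is smooth and is a topological fibration with connected fibers.

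The map $\Phi$ is constant on each fiber. By Corollary~\ref{isotrivial}, the fundamental group of a fiber has finite, hence trivial, image in $\Gamma$. Thus the surjection $\pi_1(Z^\circ(\bC))\lra\Gamma$ factors through $\pi_1(W^\circ(\bC))$.

Let $\Sigma'$ be the image of $\Sigma\cap Z^\circ$ in $W^\circ$; it is dense. The cover of $W^\circ$ given by a finite quotient of $\Gamma$ pulls back to a cover of $Z^\circ$ that extends to a finite \'etale cover of all of $Z$. So $\Sigma'$ satisfies hypothesis (2) of Theorem~\ref{approx}.

Choose a smooth projective compactification $W$ of $W^\circ$, with simple normal crossings boundary, on which $\Phi$ extends to a morphism to $\bP^\ell$. Let $D_\infty$ be the pullback of the hyperplane at infinity. It is big, because the morphism is generically finite onto its image. Since $\Sigma$ is integral, we have
\begin{equation}\label{integral}
h_{D_\infty}(P)=m_S(P,D_\infty)+O(1)\quad\text{for $P\in\Sigma'$.}
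\end{equation}

Let $E$ be a component of $D_\infty$. Take a curve in $W$, defined over $\Qb$, that crosses $E$ transversally at a general point. Then take a smooth curve $C\lra Z^\circ$ over $\Qb$ that dominates it, and a point $p$ of the completion of $C$ above the crossing. Some coordinate of $\Phi$ has a pole at $p$, and a small loop around $p$ maps to a positive power of a small loop around $E$. By Theorem~\ref{noncentral}, this power has infinitely many conjugates in $\Gamma$. So does the loop around $E$ itself.

Theorem~\ref{approx} now applies to every component of $D_\infty$. With \eqref{integral} it gives, for each $\epsilon>0$,
\[ h_{D_\infty}(P)\leq\epsilon h_H(P)+O(1) \]
for $P\in\Sigma'$ outside a proper closed subset. As $D_\infty$ is big, there is a constant $C'$ with $h_H\leq C'h_{D_\infty}+O(1)$ outside a proper closed subset. Take $\epsilon<1/C'$. Then the points of $\Sigma'$ outside a proper closed subset have bounded height, so they are finite in number. This contradicts the density of $\Sigma'$.
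\end{proof}

We are ready for the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $r=2$, with degrees $a\leq b$. Only finitely many Hilbert polynomials occur, so we may fix one. Enlarge $S$ so that $ab$ is a unit in $\fo_S$. Enlarge it further so that $K_Y$ is ample and $H^0(Y,T_Y)=0$ at every point of $\cH_{\fo_S}$; this is possible because these conditions are open and hold in characteristic zero. Every triple with good reduction outside $S$ comes from a point of $\cH(\fo_S)$.

We first show that the varieties $Y$ attached to $\cH(\fo_S)$ fall into finitely many equivariant isomorphism classes over $\overline K$. Let $\Sigma$ be any subset of $\cH(\fo_S)$, and let $Z_0$ be an irreducible component of its Zariski closure in $\cH_K$. It is geometrically irreducible, since its $K$-points are dense. Let $Z\lra Z_0$ be a projective resolution of singularities. The points of $\Sigma$ over which the resolution is an isomorphism lift to a dense subset of $Z(K)$, and this subset is integral by properness.

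By Proposition~\ref{constant} and Corollary~\ref{isotrivial}, a dense open subset of $Z_0$ accounts for a single isomorphism class. The remaining points of $\Sigma\cap Z_0$ have a closure of smaller dimension, so our assertion follows by induction.

Next we descend to $K$. Take two points of $\cH(\fo_S)$ in the same class, and consider the $\fo_S$-scheme of equivariant isomorphisms between the two models of $Y$. By the theorem of Matsusaka and Mumford \cite{MM}, an isomorphism between the generic fibers of smooth, canonically polarized schemes over a discrete valuation ring extends to the whole schemes. Hence our scheme is proper over $\fo_S$. It is unramified, because $H^0(Y,T_Y)=0$ on all fibers, and its generic fiber has degree at most $|\Aut(Y_{\overline K})|$. The two varieties thus become equivariantly isomorphic over an extension of bounded degree that is unramified outside $S$.

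By Hermite's theorem, all the triples $(X,D_1,D_2)$ in one class become isomorphic over a single finite Galois extension $K'/K$. Since their automorphism groups are finite, they have finitely many $K'/K$-forms. This proves the theorem for $r=2$.

For $r>2$, apply this to each triple $(X,D_1,D_i)$. There are finitely many pairs $(X,D_1)$. Each has a finite automorphism group, because $K_X+D_1$ is ample. So each leaves only finitely many possibilities for every $D_i$.
\end{proof}

\section{The linear case}\label{linear}

Theorem~\ref{rigid} is false without a lower bound on the degrees. Let $B=\{g=0\}$ be a smooth hypersurface of degree $d$ in the variables $y_2,\dots,y_{n+1}$, and consider
\[ X=\{y_0^d+y_1^d+g=0\},\qquad F=y_0,\qquad G=y_1. \]
The critical values of $F/G$ are the $d$-th roots of $-1$, whatever $g$ may be. The singular fibers are cones over $B$, and they vary with $B$. The step that fails is Lemma~\ref{identity}, where we needed $j<a$.

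If $d$ is a unit in $\fo_S$, then this triple has good reduction whenever the hypersurface $B$ does, and $D_1\cap D_2=B$. So Theorem~\ref{main} with $m_1=m_2=1$ would contain the Shafarevich conjecture for all smooth hypersurfaces, as formulated in \cite{JL}.

\section{Further questions}

It is natural to ask whether a single section of large degree is enough. In that case $X\setminus D$ has no nonconstant units, so there are no critical values, and the twists by $f^*\bL$ must be replaced by finitely many characters. Theorem~\ref{approx} is still available, but we know of no substitute for Theorem~\ref{noncentral}. For $X=\bP^n$, the question is again the Shafarevich conjecture for hypersurfaces.

One may also ask for an effective form of Theorem~\ref{main}. This would require a bound for the heights of the exceptional points in Theorem~\ref{approx}, which the Subspace Theorem does not provide.

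\end{document}
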